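\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A short construction of orthogonal modular categories with spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beliakova's theorem that tangles colored by the vector and spin representations of $\so_m$ yield modular categories, equivalent to those coming from quantum groups. One argument covers odd and even $m$, spinors and non--spinors, and all positive levels. Interpolating loops provide the idempotents and invert the $S$--matrix. A comparison of twist coefficients and a contraction of the Weyl alcove show that idempotents with the same highest weight are isomorphic. The construction uses no representation theory of quantum groups at roots of unity.
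\end{abstract}

\subjclass[2020]{57K16, 18M20, 17B37}
\keywords{Modular category, spinor, tangle, Weyl alcove}
\maketitle

\section*{Introduction}

Skein theory gives access to quantum invariants of 3--manifolds without the representation theory of quantum groups at roots of unity. This route was found by Lickorish \cite{Li} for $\mathfrak{sl}_2$. It was followed for the Kauffman polynomial by Turaev and Wenzl \cite{TW} and by Beliakova and Blanchet \cite{BB}. In the orthogonal case, the Kauffman polynomial only sees representations with integer highest weight.

The missing ones, the spinors, were added by Beliakova \cite{Be}. She allowed lines of a second color, evaluated in the spin representation, and obtained two series of categories $B_n^k$ and $D_n^k$. Her main theorem says that they are modular, that their simple objects are numbered by the Weyl alcove and have the expected dimensions and twists, and that they are equivalent to the quantum group categories. The proof starts from the idempotents of the Birman--Murakami--Wenzl algebras. It builds spinors with a loop colored by a rectangular Young diagram, and finds their dimensions and twists by manipulating sums over the Weyl group. The two series are treated separately, and the semisimplicity of the quantum group category at the root of unity is among the inputs.

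Morphisms between spinors have since been studied in depth. Wenzl \cite{We} described the centralizers of tensor powers of the spin representation, also in fusion categories, using $q$--Clifford algebras and the algebras $U'_q\so_r$. For generic $q$, McNamara and Savage \cite{MS} obtained all morphisms from tangles and one trivalent vertex, and Bodish, Elias and Rose \cite{BER} found a complete presentation in type $B$.

In this note we reprove Beliakova's theorem (Theorems \ref{main}, \ref{BD} and \ref{equiv}) in three steps.
\begin{enumerate}
\item Characters separate the points of the closed alcove. Lagrange interpolation then gives, for each weight $\mu$, a color $\omega_\mu$ such that encircling by $\omega_\mu$ projects onto weight $\mu$. Every path in the alcove thus defines an idempotent.
\item Two paths with the same end define isomorphic objects. For two sides of a small triangle and the third side, this holds because otherwise the twist coefficients would put a vertex on a wall. The general case follows by contracting the alcove.
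\item The coefficients of the colors $\omega_\mu$ invert the $S$--matrix.
\end{enumerate}
Besides classical Lie theory, these steps use only the ribbon structure of the integral form of $U_q(\so_m)$ and the \emph{generic} values of the twist and of an encircling loop. Dimensions and twists at the root of unity are inherited from the generic ones. We need neither the results of \cite{Be}, nor the idempotents of \cite{BB}, nor a centralizer theorem. Tilting modules appear only in the comparison with quantum groups, whose statement involves them.

Several of our tools have a history. Projecting by an encircling loop is the central idea of \cite{Be}; in type $A$ compare \cite{Luk}. Path idempotents and their specialization are used as in \cite{TW}. Twist eigenvalues were used to control braid matrices in a path basis by Leduc and Ram \cite{LR} and by Martirosyan and Wenzl \cite{MW}. Lemma \ref{triangle} is an argument of this kind, and it parallels the irreducibility criterion for hypergeometric groups \cite{BH}. Our trivalent vertex is, up to normalization, that of \cite{MS}.

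Section 1 introduces the category and its idempotents. Section 2 proves modularity, identifies the result with $B_n^k$ and $D_n^k$, and recovers the refinements. Section 3 contains the comparison with quantum groups. The appendix lists the standard facts we quote and proves the separation lemma behind step (1).

\section{The tangle category}

This section fixes the category and splits its objects into simple ones.

\subsection{Weights and scalars}

Fix $m\geq5$, so that $\so_m$ is simple with highest root $e_1+e_2$, as in \cite{Be}. Fix a level $L\geq1$, and put
$$n=\lfloor m/2\rfloor,\qquad \ell=L+m-2 .$$
We give $\mathbb R^n$ the product $(e_i|e_j)=\delta_{ij}$. A weight has all coordinates in $\Z$ or all in $\Z+\frac12$. It is dominant if $\lambda_1\geq\dots\geq\lambda_{n-1}\geq|\lambda_n|$ and, for odd $m$, $\lambda_n\geq0$. The roots are $\pm e_i\pm e_j$ ($i\neq j$) and, for odd $m$, $\pm e_i$. The half sum of the positive roots has coordinates $\rho_i=m/2-i$. Put
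$$\Gamma=\{\lambda\text{ dominant}:\lambda_1+\lambda_2\leq L\},\qquad
\Gb=\{\lambda\text{ dominant}:\lambda_1+\lambda_2\leq L+1\}.$$
We have $(\lambda+\rho|e_1+e_2)=\lambda_1+\lambda_2+m-3$. This equals $\ell$ on $\Gb\setminus\Gamma$, whereas
\begin{equation}\label{open}
0<|(\lambda+\rho|\alpha)|<\ell\qquad\text{for $\lambda\in\Gamma$ and every root $\alpha$.}
\end{equation}

Let $\xi$ be any primitive $8\ell$th root of unity. Let $R$ be the ring of rational functions in $x$ without a pole at $\xi$. Denote its maximal ideal by $\mm$, and put $K=\mathbb C(x)$ and $s=x^4$. For $a\in\frac14\Z$,
\begin{equation}\label{unit}
s^{2a}-1\in\mm\iff a\in\ell\Z .
\end{equation}

\subsection{Two colored tangles}

Thin lines are colored by the vector representation $V$. For odd $m$, bold lines are colored by the spin representation $S$, and we write $S_+=S_-=S$. For even $m$, a bold line is colored by one of the half--spin representations $S_\pm$, and we write $S=S_+\oplus S_-$. In both cases the weights of $S$ are the vectors $(\pm\frac12,\dots,\pm\frac12)$. Let $\epsilon_\pm$ be the highest weight of $S_\pm$.

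We regard the colors as modules over the integral form of the quantum group, free over $R$ (see \S\ref{generic}). The dual of a color is isomorphic to a color. We fix such isomorphisms and use them to reverse the orientation of lines. In particular $V$ and $S$ are self--dual.

\begin{dfn}
Let $\T$ be the ribbon category whose objects are words in the colors and whose morphisms are the $R$--linear combinations of the operators assigned to framed tangles by the Reshetikhin--Turaev functor. We add direct sums and images of idempotents. The empty word is denoted by $\one$.

A morphism $f$ is \emph{negligible} if the quantum trace of $hf$ lies in $\mm$ for every morphism $h$ in the opposite direction. Let $\Tb$ be the quotient of $\T$ by negligible morphisms. It is a ribbon category over $R/\mm=\mathbb C$.
\end{dfn}

In \cite{Be}, tangles are evaluated by the Kontsevich integral and a weight system. This gives the same link invariants \cite{LM}, and a quotient by negligible morphisms depends only on link invariants. So $\Tb$ is the tangle category of \cite{Be}, specialized at a root of unity and divided by negligible morphisms.

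\subsection{Encircling idempotents}

An object $Y$ \emph{has weight} $\lambda$ if $Y\otimes_RK$ is the irreducible module $V_\lambda$. Its endomorphisms are then scalars preserving a lattice, hence elements of $R$. Its dimension $d_\lambda$ and twist $t_\lambda$ are given by \eqref{dimtw}. By \eqref{open} and \eqref{unit}, $d_\lambda$ is a unit for $\lambda\in\Gamma$ and lies in $\mm$ for $\lambda\in\Gb\setminus\Gamma$. There are no nonzero morphisms between objects of different weights.

Let $\omega$ be an $R$--linear combination of objects of $\T$. Encircling an object with a loop colored by $\omega$ is a morphism $E_\omega$ of $\T$. Over $K$ it acts on every constituent $V_\nu$ by the scalar $\chi_\omega(\nu)$ of \eqref{loop}. This scalar is linear in $\omega$ and multiplicative under tensor product.

For distinct $\mu,\nu\in\Gb$, Lemma \ref{separate} in the appendix provides an object $X_{\mu\nu}$ of $\T$ such that $\chi_{X_{\mu\nu}}(\mu)-\chi_{X_{\mu\nu}}(\nu)$ is a unit. Define
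\begin{equation}\label{omega}
\omega_\mu=\prod_{\nu\in\Gb\setminus\{\mu\}}
\frac{X_{\mu\nu}-\chi_{X_{\mu\nu}}(\nu)\,\one}{\chi_{X_{\mu\nu}}(\mu)-\chi_{X_{\mu\nu}}(\nu)},
\qquad\text{so that}\quad \chi_{\omega_\mu}(\nu)=\delta_{\mu\nu}\ \text{ on }\Gb .
\end{equation}

\begin{pro}\label{split}
Let $Y$ have weight $\lambda\in\Gamma$, and let $X$ be $V$, $S_\pm$ or $S$. Then in $\T$
$$Y\otimes X=\bigoplus_\mu Y[\mu],$$
where $\mu$ runs over the highest weights of the constituents of $V_\lambda\otimes X$. Each $\mu$ lies in $\Gb$, and $Y[\mu]$ has weight $\mu$.
\end{pro}

\begin{proof}
By \eqref{rules}, $V_\lambda\otimes X$ is multiplicity free and its highest weights satisfy $\mu_1+\mu_2\leq L+1$. By \eqref{omega}, $E_{\omega_\mu}$ is therefore the projector onto $V_\mu$. Let $Y[\mu]$ be its image.
\end{proof}

The notation is unambiguous, because $\mu-\lambda$ tells whether a thin or a bold line was added.

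\subsection{The modular extension}

By Proposition \ref{split}, applied twice, $V\otimes S_+\otimes S_-^*$ has a summand $\gamma$ of weight $0$. As a module, $\gamma$ is trivial. But no tangle identifies it with $\one$, since tangles preserve the parity of the number of thin letters.

\begin{dfn}
Choose an isomorphism of modules $\phi\colon\gamma\to\one$. Let $\G$ be the ribbon category obtained from $\T$ by allowing $\phi$ and $\phi^{-1}$ as coupons, which we draw as trivalent vertices. Let $\C$ be the quotient of $\G$ by its negligible morphisms.
\end{dfn}

In \S\ref{series} we check that this is the extension made in \cite{Be}. When working in $\Tb$ or $\C$, we evaluate all scalars at $x=\xi$.

\begin{pro}\label{semi}
The categories $\Tb$ and $\C$ are semisimple. Their simple objects are, up to isomorphism, the objects with a weight in $\Gamma$.
\end{pro}

\begin{proof}
In either quotient, an object of weight $\lambda$ has endomorphism ring $\mathbb C$ if $\lambda\in\Gamma$, and is zero if $\lambda\in\Gb\setminus\Gamma$. By Proposition \ref{split} and induction on length, every word is a direct sum of objects with weights in $\Gamma$. If $f$ is a nonzero morphism between two such objects, then $\operatorname{tr}(hf)=\operatorname{tr}(fh)\neq0$ for some $h$. So $hf$ and $fh$ are nonzero scalars, and $f$ is invertible.
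\end{proof}

Write $\sigma_{X,Y}$ for the braiding and $M_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$. If $X$ and $Y$ have scalar twists, then $M_{X,Y}$ acts on a simple summand $Z$ of $X\otimes Y$ by $t_Z/(t_Xt_Y)$. The twist of $S$ is a scalar $t_S$ also for even $m$.

Bending the legs of $\phi$ shows that, in $\C$, $S_\mp$ is a summand of $V\otimes S_\pm$ and $V$ is a summand of $S\otimes S$. The only other constituent of $V\otimes S_\pm$ has weight $e_1+\epsilon_\pm$, and $M_{V,S}$ acts on it by $s^{2(e_1|\epsilon_\pm)}=s$. Hence in $\C$
\begin{equation}\label{VS}
V\otimes S\cong S\oplus P,\qquad M_{V,S}|_P=s .
\end{equation}

\section{Odd and even orthogonal modular categories}

Here we show that a simple object of $\C$ is determined by its weight. Modularity and the refinements follow quickly. Until \S\ref{series}, everything takes place in $\C$.

\subsection{Triangles and squares}

Call two elements of $\Gamma$ \emph{adjacent} if their difference is a weight of $S$. Let $Y$ be simple of weight $\lambda$. The simple summands of $Y\otimes S$ are the $Y[\mu]$ with $\mu$ adjacent to $\lambda$. As $Y[\mu]$ is the only summand of its weight, its isomorphism class depends only on that of $Y$. Since $S$ is self--dual, $Y$ is in turn a summand of $Y[\mu]\otimes S$, that is,
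\begin{equation}\label{back}
Y[\mu][\lambda]\cong Y .
\end{equation}

\begin{lem}\label{triangle}
Let $\lambda,\nu\in\Gamma$ differ by $\alpha=\nu-\lambda=\pm e_i$, and let $\mu$ be adjacent to both. If $Y$ has weight $\lambda$, then $Y[\nu][\mu]\cong Y[\mu]$.
\end{lem}

\begin{proof}
Put $Z=Y[\nu][\mu]$ and let $f\colon Z\to Y\otimes V\otimes S$ be the inclusion. Decompose $V\otimes S$ as in \eqref{VS}. If $f$ has a nonzero component in $Y\otimes S$, then $Z\cong Y[\mu]$. Suppose instead that $f$ factors through $Y\otimes P$, and put $f'=(1_Y\otimes\sigma_{V,S})f$. Then
$$(1_Y\otimes\sigma_{S,V})f'=s\,f,\qquad
(1_Y\otimes\sigma_{S,V})(M_{Y,S}\otimes1_V)f'=M_{Y\otimes V,S}\,f=\frac{t_\mu}{t_\nu t_S}\,f .$$
Therefore
$$(M_{Y,S}\otimes 1_V)f'=\frac{t_\mu}{s\,t_\nu t_S}\,f'.$$
The morphism $f'$ has a nonzero component in some summand $Y[\nu']\otimes V$ of $Y\otimes S\otimes V$. There $M_{Y,S}$ acts by $t_{\nu'}/(t_\lambda t_S)$. So $t_\lambda t_\mu=s\,t_\nu t_{\nu'}$, and $\alpha'=\mu-\nu'$ is a weight of $V$.

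The vectors $\mu-\lambda$ and $\nu'-\lambda$ have the same length, so \eqref{dimtw} gives
$$\frac{t_\lambda t_\mu}{t_\nu t_{\nu'}}=s^{2(\lambda+\rho|\alpha'-\alpha)-1}.$$
By \eqref{unit} we conclude that
$$N:=(\lambda+\rho|\alpha'-\alpha)-1\in\ell\Z .$$
This rules out $\alpha'=\alpha$. The case $\alpha'=-\alpha$ is impossible, because $\mu-\nu$ and $\nu'-\lambda$ are weights of $S$ and cannot differ by $2\alpha$. In the remaining cases $\alpha'$ is orthogonal to $\alpha$. Then $\alpha'-\alpha$ is a root and $N=(\nu+\rho|\alpha'-\alpha)$, contradicting \eqref{open}.
\end{proof}

\begin{lem}\label{square}
Let $\nu$ and $\nu'$ each be adjacent to both $\lambda$ and $\mu$. If $Y$ has weight $\lambda$, then $Y[\nu][\mu]\cong Y[\nu'][\mu]$.
\end{lem}

\begin{proof}
Assume first that $\nu'-\nu=\pm e_i$. Put $Z=Y[\nu]$ and $Z'=Z[\nu']$. By Lemma \ref{triangle} and \eqref{back}, $Z'[\lambda]\cong Z[\lambda]\cong Y$. Hence $Z'\cong Z'[\lambda][\nu']\cong Y[\nu']$. Lemma \ref{triangle} also gives $Z'[\mu]\cong Z[\mu]$, which is the claim.

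In general each coordinate of $\nu'-\nu$ is $0$ or $\pm1$. Let $i$ be the last index at which they differ, and choose the names so that $|\nu'_i|\leq|\nu_i|$. Replace the $i$th coordinate of $\nu$ by $\nu'_i$. The new weight is dominant, and the sum of its first two coordinates has not grown, so it lies in $\Gamma$. It is still adjacent to $\lambda$ and $\mu$, since adjacency is a condition on each coordinate separately. It differs from $\nu$ by $\pm e_i$, and from $\nu'$ in fewer coordinates than before. We conclude by induction.
\end{proof}

\subsection{Recursive construction of simple objects}

For $\lambda\in\Gamma\setminus\{0\}$ define $\lambda^-$ by
$$\lambda^-_i=\lambda_i-\tfrac12\ \text{ if }\lambda_i>0,\qquad
\lambda^-_i=\lambda_i+\tfrac12\ \text{ if }\lambda_i\leq0 .$$
Then $\lambda^-$ is dominant, $\lambda_1^-=\lambda_1-\frac12$ and $\lambda_2^-\leq\lambda_2+\frac12$. So $\lambda^-$ lies in $\Gamma$ and is adjacent to $\lambda$. If $\lambda$ and $\mu$ are adjacent and nonzero, then $\lambda^-$ and $\mu^-$ are adjacent too. Indeed, $\lambda_i$ and $\mu_i$ move in the same direction, unless they are $0$ and $\frac12$, in which case they are interchanged. Put
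$$Y_0=\one,\qquad Y_\lambda=Y_{\lambda^-}[\lambda].$$
Thus $Y_\lambda$ is given by $2\lambda_1$ parallel bold lines with nested loops around them. For example, let $m=7$, $L\geq3$ and $\lambda=(2,1,0)$. The loops around the first one, two, three and four lines carry the colors $\omega_\mu$ with $\mu=(\frac12,\frac12,\frac12)$, $(1,0,0)$, $(\frac32,\frac12,\frac12)$ and $(2,1,0)$.

\begin{pro}\label{unique}
Every simple object of $\C$ is isomorphic to exactly one $Y_\lambda$.
\end{pro}

\begin{proof}
We claim that $Y_\lambda[\mu]\cong Y_\mu$ for adjacent $\lambda,\mu$, and argue by induction on $\lambda_1+\mu_1$. If $\lambda=0$, then $\mu^-=0$ and the claim is the definition of $Y_\mu$. If $\mu=0$, then $\lambda^-=0$ and the claim is \eqref{back}. Otherwise $\lambda$ and $\mu^-$ are both adjacent to $\lambda^-$ and to $\mu$. Lemma \ref{square} and the induction hypothesis give
$$Y_\lambda[\mu]=Y_{\lambda^-}[\lambda][\mu]\cong Y_{\lambda^-}[\mu^-][\mu]\cong Y_{\mu^-}[\mu]=Y_\mu .$$

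It follows that every tensor power of $S$ is a direct sum of objects $Y_\lambda$. Every word is a summand of such a power, because $V$ is a summand of $S\otimes S$. Finally, objects of different weights are not isomorphic.
\end{proof}

\subsection{The modular category $\C$}

\begin{thm}\label{main}
For all $m\geq5$ and $L\geq1$, the category $\C$ is modular. Its simple objects are the $Y_\lambda$, $\lambda\in\Gamma$. Their dimensions, twist coefficients and Hopf link invariants are given by \eqref{dimtw} and \eqref{hopf} at $x=\xi$.
\end{thm}

\begin{proof}
By Propositions \ref{semi} and \ref{unique}, it remains to invert the $S$--matrix $H_{\lambda\nu}=\chi_\lambda(\nu)d_\nu$. Let $\mu\in\Gamma$. Decomposing the objects in $\omega_\mu$ into simple ones turns this color into a combination $\sum_{\lambda\in\Gamma}a_{\mu\lambda}Y_\lambda$. By \eqref{omega},
$$\sum_{\lambda\in\Gamma}a_{\mu\lambda}H_{\lambda\nu}=\delta_{\mu\nu}\,d_\nu\qquad(\nu\in\Gamma),$$
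and $d_\nu\neq0$.
\end{proof}

The parity of the number of bold letters is a $\Z_2$--grading of $\C$. The degree of $Y_\lambda$ is $|\lambda|:=2\lambda_1\bmod2$, so the 1--graded simple objects are the spinors. An integer weight in $\Gamma$ is joined to $0$ inside $\Gamma$ by steps $\pm e_i$. Hence every 0--graded simple object already occurs in a thin word, where the Kauffman relations hold.

\subsection{The categories $B_n^k$ and $D_n^k$}\label{series}

We now match our definitions with those of \cite{Be}. The parameters correspond as follows:
$$\begin{array}{llll}
B_n^k:&m=2n+1,&L=2k+1,&q=\xi^4\text{ of order }4n+4k,\\[2pt]
D_n^k:&m=2n,&L=2k,&q=\xi^8\text{ of order }2n+2k-2 .
\end{array}$$
Every $q$ of the indicated order arises in this way, since any fourth (respectively eighth) root of it has order $8\ell$.

\begin{lem}\label{pairs}
If two words are joined by at least one tangle, then all morphisms between them in $\G$ belong to $\T$. Consequently $\Tb$ is a subcategory of $\C$, and both have the same morphisms between such words.
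\end{lem}

\begin{proof}
Two vertices $\phi$ and $\phi^{-1}$ can be dragged together and replaced by $\phi^{-1}\phi=1_\gamma$, which lies in $\T$. So it suffices to arrange the vertices of a graph in such pairs.

If $m\equiv2\bmod4$, then $S_-^*\cong S_+$, and we may view all bold lines as oriented $S_+$--lines. Two of them end at each $\phi$ and two start at each $\phi^{-1}$. Since a tangle joins the two words, there are equally many vertices of each kind.

Otherwise all colors are self--dual. The invariants of $V\otimes S_+\otimes S_-$ have rank one, so bending the legs of $\phi$ gives a unit multiple of $\phi^{-1}$. The number of vertices is even, because each has one thin leg.

The last assertion follows, since a morphism of $\T$ is now negligible in $\T$ if and only if it is negligible in $\G$.
\end{proof}

\emph{Odd case.} Let $g=1^{2n+1}$ be the summand of $V^{\otimes m}$ given by the top exterior power. The category $B^k_n$ is defined as the modular extension of $\Tb$ by $g$. Thus it is the idempotent completion of the category with morphism spaces
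$$\Hom_{\Tb}(u,w)\oplus\Hom_{\Tb}(u,w\otimes g),$$
composed by means of an isomorphism $g\otimes g\cong\one$ (see \cite[\S1.4]{BB}). The object $g$ has weight $0$, so $g\cong\one$ in $\C$ by Proposition \ref{unique}. The square of this isomorphism lies in $\Tb$ by Lemma \ref{pairs}. If $u$ and $w$ are words of the same degree, exactly one of $w$ and $w\otimes V^{\otimes m}$ is joined to $u$ by a tangle. By Lemma \ref{pairs} again, the displayed space is $\Hom_\C(u,w)$. For different degrees both spaces vanish. Hence $B_n^k=\C$.

\emph{Even case.} The description of $D_n^k$ in \cite[\S3]{Be} makes two identifications. The object $1^{2n}$ is identified with $\one$, and the summand of weight $\epsilon_\mp$ of $V\otimes S_\pm$ is identified with $S_\mp$. The second identification is used there without being named. By duality it amounts to adjoining $\phi$. It cannot be omitted, since $\gamma$ is a nontrivial transparent object of $\Tb$, and we take it as part of the definition. The first identification then holds by Proposition \ref{unique}, because $1^{2n}$ has weight $0$. Hence $D_n^k=\C$.

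Theorem \ref{main} therefore gives the following.

\begin{thm}\label{BD}
The categories $B_n^k$ and $D_n^k$ are modular. Their simple objects are numbered by the integer and half--integer dominant weights with $\lambda_1+\lambda_2\leq2k+1$ and $\lambda_1+\lambda_2\leq2k$, respectively. Dimensions and twist coefficients are given by \eqref{dimtw}, with $s=q$ for $B_n^k$ and $s=q^{1/2}$ for $D_n^k$.
\end{thm}

\subsection{Refinements}

Put $J=Y_{(L,0,\dots,0)}$. For $\lambda\in\Gamma$ define $\lambda^J\in\Gamma$ by replacing $\lambda_1$ with $L-\lambda_1$ and, if $m$ is even, $\lambda_n$ with $-\lambda_n$.

\begin{pro}\label{J}
We have $J\otimes Y_\lambda\cong Y_{\lambda^J}$. The object $J$ has order two, dimension $1$ and twist $(-1)^L$. A loop colored by $J$ acts on $Y_\nu$ by $(-1)^{|\nu|}$.
\end{pro}

\begin{proof}
At $x=\xi$ we have $s^\ell=-1$. The twist of $J$ is $s^{L\ell}=(-1)^L$. Next, $\lambda^J+\rho=w(\lambda+\rho)+\ell e_1$, where the Weyl group element $w$ changes the sign of the first coordinate, and for even $m$ also that of the last. By \eqref{loop}, $\chi_\nu(\lambda^J)=(-1)^{|\nu|}\chi_\nu(\lambda)$. Since $s^{\ell-a}-s^{a-\ell}=s^a-s^{-a}$, passing from $\lambda$ to $\lambda^J$ permutes the factors in the numerator of \eqref{dimtw}. So $d_{\lambda^J}=d_\lambda$.

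The symmetry of $H$ now gives $\chi_{\lambda^J}(\nu)=(-1)^{|\nu|}\chi_\lambda(\nu)$ on $\Gamma$. The case $\lambda=0$ computes the action of a $J$--loop. Hence $J\otimes Y_\lambda$ and $Y_{\lambda^J}$ define the same loop operators. They are isomorphic because $H$ is invertible.
\end{proof}

Consider a modular category with an object $J$ of order two, dimension $1$ and twist $-1$ (respectively $+1$). Blanchet \cite[Sections 2, 3 and 5]{Bl} proved that its 3--manifold invariants and TQFT modules split over spin structures (respectively over classes in $H^1(\,\cdot\,;\Z_2)$). For a surface of genus $p$, a summand has dimension
$$4^{-p}\Big(\sum_{\lambda\in\Gamma}d_\lambda^2\Big)^{p-1}
\Big(\sum_{\lambda\in\Gamma\setminus\Gamma_1}d_\lambda^{2-2p}+\kappa\sum_{\lambda\in\Gamma_1}d_\lambda^{2-2p}\Big),$$
where $\Gamma_1$ is the set of simple objects fixed by $J$. For a spin structure, $\kappa=(-1)^{\mathrm{Arf}}\,2^p$. For a cohomology class, $\kappa=4^p$ if the class is zero and $\kappa=0$ otherwise.

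By Proposition \ref{J}, $B_n^k$ is of the first kind, with $\Gamma_1=\{\lambda_1=k+\frac12\}$. The category $D_n^k$ is of the second kind, with $\Gamma_1=\{\lambda_1=k,\ \lambda_n=0\}$. These are the refinements and Verlinde formulas of \cite{Be}.

\section{Comparison with quantum groups}

We finish by identifying $\C$ with the usual fusion category, as a ribbon category.

Consider the tilting modules for the integral form specialized at $x=\xi$. We use the following facts \cite{AP,Sa}. Tilting modules are closed under tensor products, sums and summands. The Weyl modules with highest weight in $\Gb$ are irreducible and tilting. The quotient $\Q$ of the category of tilting modules by negligible morphisms is semisimple, and its simple objects are the Weyl modules with highest weight in $\Gamma$. The modularity of $\Q$ is not assumed.

\begin{thm}\label{equiv}
The ribbon categories $\C$ and $\Q$ are equivalent. In particular, $B_n^k$ is equivalent to the category of $U_q(B_n)$ at a $(4n+4k)$th root of unity, and $D_n^k$ to that of $U_q(D_n)$ at a $(2n+2k-2)$th root of unity.
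\end{thm}

\begin{proof}
The colors reduce modulo $\mm$ to tilting modules, so reduction defines a ribbon functor $F\colon\G\to\Q$. An object of weight $\lambda\in\Gb$ reduces to a module with the character of an irreducible Weyl module, hence to this Weyl module. Its image in $\Q$ is zero if $\lambda\notin\Gamma$. By Proposition \ref{split}, every word is thus a direct sum of objects with weights in $\Gamma$ and objects killed by $F$.

Let $Y,Y'$ have the same weight in $\Gamma$. By Proposition \ref{unique} there are morphisms $f\colon Y\to Y'$ and $h\colon Y'\to Y$ in $\G$ such that $hf$ is a unit. So $F(f)$ spans the one--dimensional space $\Hom(FY,FY')$, and $F$ is full. A full functor which preserves traces sends negligible morphisms to negligible ones. Hence $F$ descends to $\C$. The resulting functor between semisimple categories is bijective on simple objects, so it is an equivalence.
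\end{proof}

\section{Appendix}

\subsection{Classical facts}

We quote the following from \cite{Bo,FH}. Omitting non--dominant terms,
\begin{equation}\label{rules}
V_\lambda\otimes S=\bigoplus_{\beta\in\{\pm\frac12\}^n}V_{\lambda+\beta},\qquad
V_\lambda\otimes V=\bigoplus_{i,\pm}V_{\lambda\pm e_i}\ \ (\oplus\,V_\lambda),
\end{equation}
where the last term is present exactly when $m$ is odd and $\lambda_n>0$. In particular $V\otimes S_\pm=V_{e_1+\epsilon_\pm}\oplus S_\mp$. The constituents of $S\otimes S$ have the highest weights $\varpi_j=e_1+\dots+e_j$, $0\leq j\leq n$, and for even $m$ also $\varpi_n-2e_n$.

The modules $S_\pm$ and $V_{\varpi_j}$, $1\leq j<n$, include all fundamental representations. Their characters therefore separate the orbits of the Weyl group $W$ on a maximal torus of $Spin(m,\mathbb C)$.

Let $Q^\vee$ be the lattice dual to the weight lattice. The closed alcove, consisting of the dominant real vectors $y$ with $y_1+y_2\leq\ell$, meets each orbit of $W\ltimes\ell Q^\vee$ exactly once.

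\subsection{Generic formulas}\label{generic}

Let $U$ be Lusztig's divided power form over $R$ of the quantum group of $\so_m$, with parameter $s^{(\alpha|\alpha)/2}$ for the root $\alpha$. The $U$--modules which are finite sums of free weight spaces of finite rank form a ribbon category \cite{Lu}, \cite[\S1]{Sa}. Over $K$ they are semisimple. The irreducible modules $V_\lambda$ have scalar endomorphisms, and their characters and tensor products are the classical ones.

The colors $V$ and $S_\pm$ are the lattices generated by highest weight vectors. Their weight spaces have rank one, and consecutive ones are linked by $E_iF_i$ acting as $1$ or $s^{1/2}+s^{-1/2}$. These are units, so each of these representations has a unique lattice up to scaling. This gives the duality isomorphisms of Section 1.

The dimension and the twist of $V_\lambda$ are
\begin{equation}\label{dimtw}
d_\lambda=\prod_{\alpha>0}\frac{s^{(\lambda+\rho|\alpha)}-s^{-(\lambda+\rho|\alpha)}}{s^{(\rho|\alpha)}-s^{-(\rho|\alpha)}},
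\qquad t_\lambda=s^{(\lambda|\lambda+2\rho)} .
\end{equation}
A suitably oriented $0$--framed loop colored by a module $X$, with weight spaces $X_\beta$, acts on $V_\nu$ by
\begin{equation}\label{loop}
\chi_X(\nu)=\sum_\beta\operatorname{rank}(X_\beta)\,s^{2(\beta|\nu+\rho)} .
\end{equation}
See \cite{Le} or \cite[\S3.3]{BK}. We write $\chi_\lambda$ if $X$ has weight $\lambda$. By Weyl's character formula, the invariant of the Hopf link is the symmetric expression
\begin{equation}\label{hopf}
H_{\lambda\nu}=\chi_\lambda(\nu)\,d_\nu=
\frac{\sum_{w\in W}\det(w)\,s^{2(w(\lambda+\rho)|\nu+\rho)}}{\sum_{w\in W}\det(w)\,s^{2(w\rho|\rho)}} .
\end{equation}

\subsection{Loops separate the alcove}

\begin{lem}\label{separate}
For distinct $\mu,\nu\in\Gb$ there is an object $X$ of $\T$ such that $\chi_X(\mu)-\chi_X(\nu)$ is a unit of $R$.
\end{lem}

\begin{proof}
At $x=\xi$, $\chi_X(\mu)$ is the value of the classical character of $X$ at the point $\tau_\mu$ of the torus where each weight $\beta$ takes the value $s^{2(\beta|\mu+\rho)}$. By \eqref{unit}, $\tau_\mu=w\tau_\nu$ means that $\mu+\rho\in w(\nu+\rho)+\ell Q^\vee$. This is impossible, as $\mu+\rho$ and $\nu+\rho$ are distinct points of the closed alcove. So $\tau_\mu$ and $\tau_\nu$ are separated by the character of $S_\pm$, of $V$, or of $V_{\varpi_j}$ with $2\leq j<n$. In the first two cases we are done. In the third, it suffices to find an object of $\T$ which over $K$ is a nonzero multiple of $V_{\varpi_j}$.

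We cut it out of $S\otimes S$ with a thin loop. The coordinates of $\varpi_i+\rho$ are the numbers $m/2,\,m/2-1,\dots,m/2-n$ with $m/2-i$ omitted. Hence the eigenvalues of $E_V$ on $S\otimes S$ are
$$a_i=\chi_V(\varpi_i)=c-s^{m-2i}-s^{2i-m}\qquad(0\leq i\leq n),$$
where $c$ does not depend on $i$. For even $m$, the weight $\varpi_n-2e_n$ also gives $a_n$. For $i\neq j$,
$$a_i-a_j=s^{2j-m}\,\big(s^{2(m-i-j)}-1\big)\big(s^{2(i-j)}-1\big).$$
Since $j\geq2$, both $m-i-j$ and $|i-j|$ lie between $1$ and $m-2<\ell$. So $a_i-a_j$ is a unit by \eqref{unit}. The idempotent $\prod_{i\neq j}(E_V-a_i)/(a_j-a_i)$ therefore belongs to $\T$, and its image is the required object.
\end{proof}

\end{document}
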